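# Global choice without excluded middle, from one untyped inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Park proved that extensional Martin-Löf type theory, with an impredicative universe of propositions and a global choice operator, is consistent with the negations of excluded middle and propositional extensionality. We give a shorter, self-contained proof. Impredicativity and choice are reduced to a single operation, and types are interpreted as plain sets. The quantitative part of the argument becomes one inequality about raw terms, proved without reference to the typing rules.

## 1. Introduction

### The theorem

We start from the extensional type theory of Martin-Löf [ML]. It has Π-types, identity types I(A,a,b) with equality reflection, and a universe Type with decoding El. It also has the *data types* Σ, +, N_k, N, List and W. We write **0** for the empty type N₀. The theory **T** adds:

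- a universe Prop with decoding El, a code for Prop in Type, and an inclusion ι of Prop into Type with El(ιP) = El P;
- for every type A, propositions Id_A(a,b) : Prop that decode to I(A,a,b);
- for every type A, propositions ∀x:A. P, with abstraction, application and the β- and η-rules;
- an operator choice : ΠX:Type. ‖X‖ → X.

As usual in semantics, terms carry type annotations. We leave these and El implicit where possible. With R ranging over Prop, the abbreviations are:

- A ⇒ P := ∀x:A. P, for x not free in P;
- ‖X‖ := ∀R. (X → R) ⇒ R;
- ⊥ := ∀R. R and ¬P := P ⇒ ⊥;
- P ∨ Q := ∀R. (P ⇒ R) ⇒ (Q ⇒ R) ⇒ R;
- P ∧ Q := ∀R. (P ⇒ Q ⇒ R) ⇒ R and P ⇔ Q := (P ⇒ Q) ∧ (Q ⇒ P).

Excluded middle and propositional extensionality are the propositions

> EM := ∀P:Prop. P ∨ ¬P,
>
> PE := ∀P,Q:Prop. (P ⇔ Q) ⇒ Id_Prop(P,Q).

**Theorem** (Park [P, Theorem 1.1]). *The theory* **T** + ¬EM + ¬PE *is consistent.*

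Like Park, we work in ZFC with an inaccessible cardinal κ. We use an operation ε that selects an element of every nonempty set. This is no extra assumption: the theorem is arithmetical, so we may work in the constructible universe, where ε is definable.

### Previous work

Diaconescu [D] showed that choice implies excluded middle in a topos. Countermodels with non-extensional choice were given for first-order logic by Bell [B] and for higher-order logic by Maietti, Pasquali and Rosolini [MPR]. Sato and Garrigue [SG] gave one for a type theory without general inductive types or the inclusion of Prop in Type. See [P, §6] for a discussion.

Park's proof is the only one I know for **T**. He constructs a category with families of *staged sets*, in which every context and every type has its own "birthday" function. He shows that each term former respects birthdays and commutes with substitution, and he appeals to the interpretation of syntax in such categories [H]. He then computes the truth values of the encoded connectives, and uses them to validate choice and to refute EM and PE. The model is checked in Rocq.

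### What is new

The proof below rests on two observations.

1. **Impredicativity and choice follow from one principle:** every type is logically equivalent to a proof-irrelevant proposition (Lemma 1). The same principle turns the encoded ⊥ and ∨ into **0** and +. Thus neither ∀ nor choice needs a semantics of its own, and the calculation of truth values [P, Lemma 4.1] is not needed.

2. **The numerical invariant does not depend on typing.** We attach a weight to each value, independently of any type. A short induction shows that no raw term, well typed or not, returns a value heavier than its inputs (Lemma 2). Types and contexts then carry no structure, "t : A" means membership, and soundness is checked as for the ordinary set model. No category, naturality conditions or interpretation theorem is used.

What is new is this proof, not the underlying countermodel. The numerical mechanism is Park's: weights correspond to his birthdays in ℕ, and the bounded functions, the codes of weight zero and the use of least weights come from [P]. We use no result of that paper. Interpreting raw terms directly in sets follows Aczel [A]. The bracket notation is from Awodey and Bauer [AB], and maps [A] → A are studied as *split support* in [KECA].

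Informally, the proof of the n-th true proposition is a token of weight n, while the name of that proposition weighs nothing. Choice never has to create weight, because it is handed a witness. Excluded middle would have to create tokens of every weight from names alone.

## 2. One operation in place of impredicativity and choice

Let **S** be the theory obtained from **T** by deleting ∀ and choice and adding the following rules, with their congruence rules.

- For every type A there is a proposition [A] : Prop.
- If t : A, then pick_{[A]} t : [A]. If t : [A], then pick_A t : A.
- If P : Prop and p, q : P, then p = q : P.

**Lemma 1.** *The operations ∀ and choice are definable in* **S** *so that all rules of* **T** *hold. With these definitions,* **S** *has closed terms of the following types:*

(a) ⊥ → **0**;

(b) EM → ΠP:Prop. P + (P → **0**);

(c) PE → ΠP,Q:Prop. P → Q → I(Prop,P,Q).

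*Proof.* Define ∀x:A. P := [Πx:A. P]. Abstraction and application are those of Π, composed with pick. The β- and η-rules are equations between proofs of a proposition, so they hold.

Given a proof of ‖X‖, instantiate it at R := [X] and apply it to the map X → [X]. This gives an element of [X], and hence one of X. That defines choice.

In the same way, instantiating ⊥ at R := [**0**] gives (a). For (b), let A := P + (P → **0**). Both P and, by (a), ¬P imply A, and hence [A]. Instantiating P ∨ ¬P at R := [A] therefore gives [A], and hence A. For (c), proofs of P and of Q give a proof of P ⇔ Q, to which PE applies. ∎

## 3. The untyped inequality

### Values

A *value* is a pair v = (n,x), where n ∈ ℕ and x is any set. Its *weight* is w(v) = n. A function f from a set of values to values is *n-bounded* if

> w(f(a)) ≤ max(n, w(a)) for all a in its domain.

It is *bounded* if it is n-bounded for some n ∈ ℕ. We use four kinds of values:

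- •ₙ := (n, ∅), the *token* of weight n;
- code X := (0, X), for a set X of values;
- lam f := (n, f), for a bounded function f, where n is least such that f is n-bounded;
- c⟨v₁,…,vᵣ⟩ := (maxᵢ w(vᵢ), (c,v₁,…,vᵣ)), for a constructor symbol c, where max ∅ = 0.

Each of the four constructions is injective. It does not matter that their ranges overlap.

### Raw syntax

The expressions of **S** fit the following grammar, where D ranges over the data types:

> A ::= Πx:A. B | D | I(A,s,t) | Type | Prop | El t
>
> t ::= x | λx:A. t | t s | c(t₁,…,tᵣ) | elim(t; e) | refl | ⌜A⌝ | [A] | pick_A t

The constructors c are pair, inl, inr, the elements of N_k, zero, succ, nil, cons and sup. In an eliminator, e lists one branch e_c for each constructor of a data type. The branch binds variables x₁,…,xᵣ for the arguments of c. For succ, cons and sup, it also binds a variable y for the result of recursion on the last argument.

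Every code other than a bracket is read as ⌜A⌝, where A is the type to which it decodes. For example, ιP is ⌜El P⌝ and Id_A(s,t) is ⌜I(A,s,t)⌝. Annotations not shown in the grammar are ignored.

### Evaluation

An *environment* ρ assigns values to finitely many variables. Let w(ρ) be the largest weight among these values, or 0 if there are none.

By recursion on raw expressions, we define a set of values ⟦A⟧ρ and a value ⟦t⟧ρ. Whenever a clause makes no sense, the result is a *default*: ∅ for a type and •₀ for a term. We omit ρ when it does not change, and write Bₐ for ⟦B⟧ρ[x↦a].

| Type | Denotation |
|---|---|
| Πx:A. B | {lam f : f is bounded, has domain ⟦A⟧, and f(a) ∈ Bₐ for all a} |
| D | the least set closed under the constructors of D |
| I(A,s,t) | {•₀} if ⟦s⟧ = ⟦t⟧, and ∅ otherwise |
| Type | {code X : X ∈ V_κ is a set of values} |
| Prop | {code ∅} ∪ {code {•ₙ} : n ∈ ℕ} |
| El t | X, where ⟦t⟧ = code X |

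The clause for D has its usual meaning. For instance, ⟦A + B⟧ consists of the values inl⟨a⟩ and inr⟨b⟩ with a ∈ ⟦A⟧ and b ∈ ⟦B⟧. The only infinitary case is ⟦Wx:A. B⟧. It is the least set X that contains sup⟨a, lam f⟩ whenever a ∈ ⟦A⟧ and f : Bₐ → X is bounded. This set is reached by iterating the rule μ times, where μ is any infinite regular cardinal larger than the cardinality of every Bₐ.

| Term | Denotation |
|---|---|
| x | ρ(x) |
| λx:A. t | lam(a ∈ ⟦A⟧ ↦ ⟦t⟧ρ[x↦a]) |
| t s | f(⟦s⟧), where ⟦t⟧ = lam f |
| c(t₁,…,tᵣ) | c⟨⟦t₁⟧,…,⟦tᵣ⟧⟩ |
| elim(t; e) | F(⟦t⟧), with F as below |
| refl | •₀ |
| ⌜A⌝ | code ⟦A⟧ |
| [A] | code ∅ if ⟦A⟧ is empty; otherwise code {•ₘ}, where m is the least weight in ⟦A⟧ |
| pick_A t | ε{a ∈ ⟦A⟧ : w(a) ≤ w(⟦t⟧)} |

The operation F depends on e and ρ. It is defined on all values by recursion on set-theoretic rank, with the same default:

> F(c⟨v₁,…,vᵣ⟩) = ⟦e_c⟧ρ[x₁↦v₁, …, xᵣ↦vᵣ, y↦u].

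For succ and cons, u = F(vᵣ). For sup, u = lam(F∘f), where vᵣ = lam f. For the other constructors, y and u are absent. Each evaluation calls on only a set of earlier evaluations, so these recursions are legitimate in set theory.

**Lemma 2.** *For every raw term t and every environment ρ,*

> **w(⟦t⟧ρ) ≤ w(ρ).**

*Moreover, the clauses for λ and elim apply* lam *only to bounded functions.*

*Proof.* We use induction on t, for all ρ at once. Variables are immediate. Defaults, refl, ⌜A⌝ and [A] have weight 0. By definition, application, constructors and pick return a value no heavier than the heaviest of their term arguments.

For λx:A. t, the induction hypothesis gives w(⟦t⟧ρ[x↦a]) ≤ max(w(ρ), w(a)). This says exactly that the function in the clause is w(ρ)-bounded.

For elim, it suffices to show that w(F(v)) ≤ max(w(ρ), w(v)) for all values v. We use an inner induction on the rank of v. Apart from defaults, v = c⟨v₁,…,vᵣ⟩. Put n = max(w(ρ), w(v)), so that every vᵢ has weight at most n. The value u also has weight at most n. For succ and cons this follows from the inner hypothesis. For sup, that hypothesis gives

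> w(F(f(b))) ≤ max(w(ρ), w(f(b))) ≤ max(n, w(b)),

so F∘f is n-bounded. The outer hypothesis, applied to e_c, now gives w(F(v)) ≤ n. ∎

## 4. Soundness

An environment ρ *satisfies* a context Γ if ρ(x) ∈ ⟦A⟧ρ for each declaration x:A in Γ.

**Lemma 3.** *If ρ satisfies Γ, then every judgment derivable in* **S** *in context Γ is true at ρ, with ":" read as membership and "=" as equality.*

*Proof.* A structural induction on a raw expression E shows that ⟦E⟧ρ depends only on the values of the free variables of E, and that

> ⟦E[s/x]⟧ρ = ⟦E⟧ρ[x↦⟦s⟧ρ].

We now use induction on derivations. The structural rules follow from these two facts. The congruence rules other than that of elim are immediate, since a clause that binds x:A consults the body only at elements of ⟦A⟧.

*Products.* By Lemma 2, the function in the clause for λ is bounded. Introduction, elimination and β therefore hold by definition. The η-rule holds because lam f is determined by f.

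*Data types.* The introduction rules hold by definition. Consider elimination from D into a family C(z). The premises give each branch e_c the type C(c(x₁,…,xᵣ)). In these premises y has type C(xᵣ) for succ and cons, and type Πb:B(x₁). C(x₂ b) for sup. Their truth implies that the set

> {v ∈ ⟦D⟧ : F(v) ∈ ⟦C⟧ρ[z↦v]}

is closed under the constructors. For sup, this uses that F∘f is bounded (Lemma 2), so that u lies in the required product. By leastness, the set is all of ⟦D⟧, which proves the elimination rule. The same induction shows that equal branches define the same F on ⟦D⟧, which is the congruence rule. The computation rules are the equations defining F.

*Identity.* The set ⟦I(A,s,t)⟧ is nonempty exactly when ⟦s⟧ = ⟦t⟧, and then its only element is ⟦refl⟧. This gives introduction, reflection and uniqueness of identity proofs.

*Universes.* Every decoding equation is an instance of ⟦El ⌜A⌝⟧ = ⟦A⟧. Since κ is inaccessible, products and data types formed from sets in V_κ lie in V_κ; for W, take μ < κ. Also ⟦Prop⟧ ∈ V_κ and ⟦Prop⟧ ⊆ ⟦Type⟧, while Id_A(s,t) and [A] denote elements of ⟦Prop⟧. Thus every code lies in its universe.

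*Brackets.* The sets ⟦A⟧ and ⟦El [A]⟧ are either both empty or have the same least weight. For each element of one, the other therefore has an element that is no heavier. So in both rules for pick, ε is applied to a nonempty subset of the required type. Finally, every element of ⟦Prop⟧ decodes to a set with at most one element, which gives proof irrelevance. ∎

## 5. Proof of the theorem

Let Pₙ := code {•ₙ}. These are distinct elements of ⟦Prop⟧, all of weight 0.

*The set ⟦EM⟧ is empty.* Otherwise, Lemmas 1(b) and 3 give an element

> lam f ∈ ⟦ΠP:Prop. P + (P → **0**)⟧.

Let n be its weight. There is no function from {•ₙ₊₁} to ∅, so f(Pₙ₊₁) = inl⟨•ₙ₊₁⟩. Thus f sends a value of weight 0 to a value of weight n+1, although f is n-bounded. This is a contradiction.

*The set ⟦PE⟧ is empty.* Otherwise, Lemmas 1(c) and 3 give a function that can be applied to P₀, P₁, •₀ and •₁. The result shows that P₀ = P₁, which is false.

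It follows that the environment sending both h and k to lam ∅ satisfies the context

> Γ := (h : EM → **0**, k : PE → **0**).

In this context, **S** proves ¬EM and ¬PE by elimination from **0**. By Lemma 1, a proof of ⊥ in **T** + ¬EM + ¬PE would therefore give a term of type **0** in **S**, in context Γ. By Lemma 3, its value would belong to ⟦**0**⟧ = ∅. So there is no such proof. ∎

## 6. The additional rules

Park also observes that the theorem survives the addition of several further rules [P, §5]. The proof above accommodates them too.

**Proof irrelevance** is already a rule of **S**.

**Cumulative universes.** Given inaccessibles κ₀ < κ₁ < ⋯, interpret Typeᵢ as we did Type, with κᵢ in place of κ. Then ⟦Typeᵢ⟧ ⊆ ⟦Typeᵢ₊₁⟧ and code ⟦Typeᵢ⟧ ∈ ⟦Typeᵢ₊₁⟧. Brackets exist for all types, so Lemma 1 defines choice at every level.

**Quotients with soundness.** For R : A → A → Prop, consider the equivalence relation on ⟦A⟧ generated by the pairs at which R decodes to a nonempty set. Let q(a) be the element that ε selects from the lightest members of the class of a. Interpret Quot(A,R) as the range of q, a subset of ⟦A⟧, and mk t as q(⟦t⟧). Lemma 2 persists, since w(q(a)) ≤ w(a).

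The other operations need no new clauses.

- The soundness proof is read as refl, since related elements have the same image under q.
- The lift of f at z is read as f z. The premise of lifting makes f constant on classes, so f(q(a)) = f(a), which is the computation rule.
- Induction from e : Πa:A. P(mk a) at z is read as e z. This lies in P(z) because q(z) = z.

**Inductive families** are derived from the preceding rules inside the type theory in [P, §5.2], so they require nothing further from the interpretation.
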